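\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\kbar}{\overline{k}}

\title{Finite extensions $L$ of a function field with $\Sh(A/L)[n]$ trivial.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golod and Shafarevich showed that the $\ell$-part of a class group cannot always be removed by enlarging the field. We show that Tate-Shafarevich groups over global function fields have no such obstruction. Let $A$ be an Abelian variety over such a field $K$, and let $n\geq 3$ be prime to the characteristic. If $\Sh$ is finite over $K(\mu_n,A[n])$, then $\Sh(A/L)[n]=0$ for infinitely many finite extensions $L/K$. This applies to all isotrivial $A$. For an arbitrary elliptic curve we prove unconditionally that $\Sh$ becomes $n$-divisible over a finite extension. The main tool is a Bertini theorem for class groups, which produces closed points on a variety whose residue fields have no unramified characters of order $\ell$ except those coming from the variety.
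\end{abstract}

\maketitle

\section{Introduction}
Every ideal class of a number field becomes principal in a finite extension. However, the extension has ideal classes of its own, and Golod and Shafarevich \cite{GS} found number fields all of whose finite extensions have class number divisible by a given prime $\ell$. The same happens for rings of $S$-integers in global function fields, see \cite{Schoof}. Thus the embedding problem for class groups has a negative answer.

Now let $A$ be an Abelian variety over a global field $K$. Every element of $\Sh(A/K)$ dies in a finite extension, which is why it can be visualised in a Weil restriction of $A$ \cite{CM,AS}. Here too the extension brings new elements. The embedding problem for $\Sh$ asks whether, for given $n$, there is a finite extension $L/K$ with
\begin{equation}\label{eq:problem}
\Sh(A/L)[n]=0.
\end{equation}
Most work on $\Sh$ under field extension goes in the other direction. Clark and Sharif \cite{CS} and Creutz \cite{Creutz} make $\Sh(A/L)[n]$ arbitrarily large, and over function fields Biswas and Creutz \cite{BC} produce prescribed subgroups. The closest work on \eqref{eq:problem} that we know of is by Shiga \cite{Shiga}, who studies how small $\Sh(E/L)[2]$ can be for $E:y^2=x^3+px$ and quadratic fields $L$, and finds a curve for which it never vanishes. We know of no earlier general result in either characteristic.

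In this paper we solve the problem over function fields, for $n$ prime to the characteristic. Some finiteness assumption is unavoidable, since \eqref{eq:problem} implies that $\Sh(A/K)$ is finite.

\begin{theorem}\label{thm:main}
Let $A$ be an Abelian variety over a global function field $K$ of characteristic $p$. Let $n\geq 3$ be prime to $p$, and suppose that $\mu_n\subset K$ and $A[n]\subset A(K)$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item The group $\Sh(A/K)$ is finite.
\item We have $\Sh(A/L)[n]=0$ for some finite separable extension $L/K$.
\item We have $\Sh(A/L)[n]=0$ for finite separable extensions $L/K$ of arbitrarily large degree.
\end{enumerate}
\end{theorem}

The conditions on $n$ and $K$ can always be met by replacing $n$ with a multiple and $K$ with $K(\mu_n,A[n])$. Milne \cite{Milne68} proved that $\Sh$ is finite for constant Abelian varieties, and hence for isotrivial ones. This gives the following.

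\begin{corollary}\label{cor:main}
Let $A$ be an Abelian variety over a global function field $K$ of characteristic $p$, and let $n>1$ be prime to $p$.
\begin{enumerate}[(i)]
\item If $A$ is isotrivial, then \eqref{eq:problem} has infinitely many solutions $L$.
\item In general, $\Sh(A/K')$ is finite for all finite separable $K'/K$ if and only if every such $K'$ is contained in a finite separable solution of \eqref{eq:problem}.
\end{enumerate}
\end{corollary}

For elliptic curves we can remove everything except a possible divisible subgroup, without assuming anything.

\begin{theorem}\label{thm:elliptic}
Let $E$ be an elliptic curve over a global function field $K$ of characteristic $p$, and let $n$ be prime to $p$. Then $\Sh(E/L)=n\Sh(E/L)$ for infinitely many finite separable extensions $L/K$.
\end{theorem}

We now describe the proof. Since $A[\ell]$ is rational for $\ell\mid n$, the $\ell$-Selmer group over $L$ is built from characters of $L$ of order $\ell$. By the theorem of Golod and Shafarevich we cannot hope to get rid of these, so they must all be accounted for by points of $A(L)$. Adjoining points on the offending torsors one at a time need not terminate, because the coordinates of each new Kummer class can be recombined into further Selmer classes. We therefore construct a single variety $Y$ on which all the relevant classes, old and new, come from morphisms $Y\to A$. It then remains to find a closed point of $Y$ whose residue field has no additional characters. This is provided by the following theorem, in which $A$ plays no role. For $\chi\in H^1(Y,\Fl)$ and a point $y\in Y(F)$, we write $\chi(y)\in H^1(F,\Fl)$ for the pullback.

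\begin{theorem}\label{thm:bertini}
Let $C$ be a smooth projective geometrically connected curve over a finite field $k$ of characteristic $p$, with function field $K$. Let $n$ be prime to $p$ with $\mu_n\subset k$. Let $S$ be a finite non-empty set of places, let $U=C\setminus S$, and let $Y\to U$ be smooth and projective with geometrically connected fibres of positive dimension. For each $v\in S$, let $F_v/K_v$ be a finite separable totally ramified extension and let $y_v\in Y(F_v)$.

Then there are finite separable extensions $L/K$ of arbitrarily large degree, and points $y\in Y(L)$, such that the following hold for all primes $\ell\mid n$.
\begin{enumerate}[(i)]
\item Above each $v\in S$ there is a single place $w$ of $L$, and its residue degree is prime to $n$. There is a $K_v$-embedding $F_v\to L_w$ such that $\chi(y)=\chi(y_v)$ in $H^1(L_w,\Fl)$ for all $\chi\in H^1(Y,\Fl)$.
\item Every everywhere unramified class in $H^1(L,\Fl)$ equals $\chi(y)$ for some $\chi\in H^1(Y,\Fl)$.
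\end{enumerate}
\end{theorem}

Section \ref{sec:descent} collects what we need about $\ell$-descent. In section \ref{sec:variety} we construct $Y$. Section \ref{sec:bertini} proves Theorem \ref{thm:bertini} and then deduces Theorems \ref{thm:main} and \ref{thm:elliptic}. In section \ref{sec:remarks} we give non-isotrivial examples and say which cases of the problem remain open.

\section{$\ell$-descent}\label{sec:descent}
We keep the notation $k,C,K,S,U,n$ of Theorem \ref{thm:bertini}. The letter $\ell$ always denotes a prime divisor of $n$, and we often omit it from the notation. For $v\in S$, fix a uniformiser $\pi_v$ and compatible roots of it, and put
\[
K_{v,i}=K_v(\pi_v^{1/n^i}),\qquad K_{v,\infty}=\bigcup_i K_{v,i}.
\]
Let $G_v$ be the absolute Galois group of $K_{v,\infty}$.

In this section and the next, $A\neq 0$ is an Abelian variety over $K$ with good reduction outside $S$, we have $n\geq 3$, and $A[n]\subset A(K)$. Abelian varieties with good reduction outside $S$ are identified with Abelian schemes over $U$. We write $T=T_\ell A$, $V=T\otimes\Q$ and $\End^0(A)=\End_K(A)\otimes\Q$. Kummer maps are denoted by $\delta$. For $L/K$ finite, the Selmer group $S^\ell(A/L)\subset H^1(L,\Fl)\otimes A[\ell]$ sits in the exact sequence
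\[
0\to A(L)/\ell A(L)\xrightarrow{\delta} S^\ell(A/L)\to\Sh(A/L)[\ell]\to 0.
\]
For a local or global field $F\supset K$ we also have the exact sequence
\begin{equation}\label{eq:kummer}
0\to\varprojlim_j A(F)/\ell^jA(F)\xrightarrow{\delta} H^1(F,T)\to T_\ell H^1(F,A),
\end{equation}
whose last term is torsion-free. If $F$ is local, the points of an Abelian variety over $F$ have an open pro-$p$ subgroup. Hence $H^1(F,A)[\ell^\infty]$ is finite by Tate duality, and $\delta$ in \eqref{eq:kummer} is an isomorphism of finite groups. In particular
\begin{equation}\label{eq:localvanishing}
H^0(K_v,V)=H^1(K_v,V)=0.
\end{equation}
It follows that $\dim H^1(U,V)$ is the corank of the $\ell^\infty$-Selmer group of $A/K$, and that $H^1(U,V)=A(K)\otimes\Q_\ell$ if $\Sh(A/K)$ is finite.

Let $A[\ell]_v^0$ be the subgroup of points of $A[\ell]$ that reduce to the identity component of the N\'eron model at $v$.

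\begin{lemma}\label{lem:local}
Let $v\in S$.
\begin{enumerate}[(i)]
\item We have $A[\ell]_v^0\neq 0$. If $F/K_v$ is finite, an unramified class in $H^1(F,A[\ell])$ lies in $\delta(A(F))$ if and only if its value on Frobenius lies in $A[\ell]^0_v$.
\item There is an $\End^0(A)$-module $X_v$, independent of $\ell$, with $V^{G_v}\cong X_v\otimes\Q_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the theory of semistable reduction in \cite[Exp. IX]{SGA7}. As $A[n]$ is rational and $n\geq 3$, the variety $A$ is semistable. So the identity component of the special fibre is semi-Abelian and commutes with base change. It has non-zero $\ell$-torsion, which lifts to $A[\ell]$. Frobenius acts on the character group of its toric part with finite order, and trivially modulo $n$ because $\mu_n\subset k$. So the torus is split. The component group $\Phi$ over $F$ is a quotient of the cocharacter group, hence is constant. By \cite[Prop. I.3.8]{ADT} we have $H^1(F^{\mathrm{ur}}/F,A)\cong H^1(F^{\mathrm{ur}}/F,\Phi)=\Phi$, and an unramified class maps to the component of its value on Frobenius. This proves (i).

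Let $I$ be the inertia group at $v$. Then $V/V^I\cong X_v\otimes\Q_\ell$, where $X_v$ is the rational character group of the toric part of the dual of $A$. Galois acts trivially on this quotient, whereas Frobenius has no eigenvalue $1$ on $V^I$. Since $I$ acts through its pro-$\ell$ quotient, the image of $G_v$ is topologically generated by a Frobenius element. Thus $V^{G_v}\cong V/V^I$.
\end{proof}

We will use the theorem of Zarhin and Mori \cite{Zarhin}, \cite[Ch. XII]{MB85}. It states that for Abelian varieties $A,B$ over $K$, the $G_K$-module $V_\ell B$ is semisimple and $\Hom_{G_K}(V_\ell B,V_\ell A)=\Hom(B,A)\otimes\Q_\ell$.

Let $Y_0\to U$ be smooth and projective with geometrically connected fibres, and let $B$ be an Abelian scheme over $U$. The zero section gives a decomposition
\begin{equation}\label{eq:semidirect}
\Pi:=\pi_1(Y_0\times_UB)=\Pi_B\rtimes\pi,\qquad \pi:=\pi_1(Y_0),
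\end{equation}
where $\Pi_B$ is a quotient of the Abelian group $\pi_1(B_{\overline K})$. Let $\kappa:\Pi\to T_\ell B$ be the Kummer cocycle of the projection to $B$, normalised to vanish on $\pi$. It identifies the pro-$\ell$ part of $\Pi_B$ with $T_\ell B$.

\begin{lemma}\label{lem:leray}
Let $Y\to Y_0\times_UB$ be the cover given by an open subgroup $\Pi'\subset\Pi$ that surjects onto $\pi$. Then there is an exact sequence
\[
0\to H^1(Y_0,V)\to H^1(Y,V)\to\Hom(B,A)\otimes\Q_\ell\to 0,
\]
in which $f\in\Hom(B,A)$ is the image of the Kummer class of $Y\to B\xrightarrow{f}A$.
\end{lemma}
\begin{proof}
This is the inflation-restriction sequence for $\Pi'\cap\Pi_B\subset\Pi'$. Its third term is identified with $\Hom_{G_K}(V_\ell B,V)$ by $\kappa$, and the Kummer class in question is represented by $f\circ\kappa$.
\end{proof}

\section{A variety on which Selmer classes lift}\label{sec:variety}
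The goal of this section is the following proposition. The idea is to enlarge the fundamental group until the module that represents its cocycles becomes free. The passage between extensions of modules and of groups is the one familiar from the theory of relation modules, see \cite{Gruenberg}.

\begin{proposition}\label{prop:variety}
Suppose that $\Sh(A/K)$ is finite, or that $A$ is a non-isotrivial elliptic curve. Then there are a smooth projective morphism $Y\to U$ with geometrically connected fibres of positive dimension, an integer $i$, and points $y_v\in Y(K_{v,i})$ for $v\in S$, such that the following hold for all $\ell$.
\begin{enumerate}[(a)]
\item For $\chi\in H^1(Y,\Fl)$ and $v\in S$, the class $\chi(y_v)$ is unramified.
\item For $v\in S$ and $a\in A[\ell]^0_v$ there is a $U$-morphism $Q_{v,a}:Y\to A$ whose Kummer class $\delta Q_{v,a}\in H^1(Y,A[\ell])$ has value $a$ on Frobenius at $y_v$, and vanishes at $y_{v'}$ for $v'\neq v$.
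\item Every class in $H^1(Y,A[\ell])$ that vanishes at all the $y_v$ lifts to $H^1(Y,T)$.
\item If $\Sh(A/K)$ is finite, then $H^1(Y,V)$ is spanned by Kummer classes of $U$-morphisms $Y\to A$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1:} local points.\\
Let $J$ be the set of triples $(v,\ell,a)$ with $v\in S$ and $a\in A[\ell]^0_v$. For each triple, Lemma \ref{lem:local} gives a point of $A(K_v)$ whose Kummer class modulo $\ell$ is unramified with value $a$ on Frobenius. Let $Y_0=A^J$. Define $z_v\in Y_0(K_v)$ by taking these points as the coordinates indexed by $(v,\ell,a)$, and $0$ as the other coordinates. The projections $Y_0\to A$ then satisfy (b) at the $z_v$. This property is inherited by any $Y\to Y_0$ with points $y_v\in Y(K_{v,i})$ above $z_v$.

Put $\pi=\pi_1(Y_0)$, and fix homomorphisms $G_v\to\pi$ induced by the $z_v$.

\textbf{Step 2:} the universal cocycle.\\
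Let $R\subset\End(T)$ be the $\Z_\ell$-span of the image of $G_K$. As $G_K$ acts trivially on $T/\ell T$, the ring $R$ is local with residue field $\Fl$. For a profinite $R$-module $P$, let $\mathcal Z(P)$ be the group of tuples $(c,(m_v)_{v\in S})$, where $c:\pi\to P$ is a continuous cocycle, $m_v\in P$, and
\[
c(\sigma)=\sigma m_v-m_v\quad\text{for all }\sigma\in G_v.
\]
Let $I_\pi\subset\Z_\ell[[\pi]]$ be the augmentation ideal. Let $M$ be the quotient of $(R\,\widehat\otimes_{\Z_\ell[[\pi]]}\,I_\pi)\oplus R^S$ by the closed submodule generated by the elements $(1\otimes(\sigma-1),-(\sigma-1)e_v)$ with $\sigma\in G_v$. Then $\mathcal Z(P)=\Hom_R(M,P)$. Since $\mathcal Z(\Fl)$ is finite, $M$ is finitely generated by Nakayama's lemma. From now on $(c,(m_v))\in\mathcal Z(M)$ denotes the universal tuple.

By \eqref{eq:localvanishing} we have $V^\pi=0$, and every class in $H^1(Y_0,V)$ vanishes on each $G_v$. So there is an exact sequence of $\End^0(A)\otimes\Q_\ell$-modules
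\begin{equation}\label{eq:homM}
0\to V\oplus\bigoplus_{v\in S}V^{G_v}\to\Hom_R(M,V)\to H^1(Y_0,V)\to 0.
\end{equation}

\textbf{Step 3:} the relations form a Tate module.\\
We claim that there are an Abelian scheme $B\neq 0$ over $U$ and, for all $\ell$, exact sequences of $R$-modules
\begin{equation}\label{eq:presentation}
0\to T_\ell B\to R^{s}\xrightarrow{\mathrm{pr}} M\to 0,
\end{equation}
where $s$ may depend on $\ell$. For every large $s$ there is a surjection $R^s\to M$, and its kernel $\Omega$ is torsion-free. It suffices to arrange that $\Omega\otimes\Q\cong V_\ell B$ for all $\ell$, with $B$ an isogeny factor of a power of $A$. Indeed, the lattices can then be matched by an isogeny. By the theorem of Zarhin and Mori, $R\otimes\Q$ is semisimple with commutant $\End^0(A)\otimes\Q_\ell$ in $\End(V)$. Hence $\Omega\otimes\Q$ is determined by the module $\Hom_R(\Omega,V)$ over this commutant.

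Suppose first that $\Sh(A/K)$ is finite. By \eqref{eq:homM}, Lemma \ref{lem:local}(ii), and Lemma \ref{lem:leray} applied to $Y_0\to U$, we have
\[
\Hom_R(M,V)\cong V\oplus(X_1\otimes\Q_\ell),\qquad X_1=\bigoplus_{v\in S}X_v\oplus(A(K)\otimes\Q)\oplus\End^0(A)^J.
\]
Let $\mathfrak D$ be a simple factor of $\End^0(A)$, with centre $\mathfrak Z$. The corresponding summand of $V$ is free over $\mathfrak Z\otimes\Q_\ell$, of rank independent of $\ell$. So a fixed power of it is free over $\mathfrak D\otimes\Q_\ell$. Thus $V^r\cong X_0\otimes\Q_\ell$ for some $r\geq 1$ and a faithful $\End^0(A)$-module $X_0$, both independent of $\ell$. For $j$ large we can write $X_0^j=X_1\oplus X_2$ with $X_2\neq 0$. Taking $s=1+rj$ gives $\Hom_R(\Omega,V)\cong X_2\otimes\Q_\ell$. As $X_2\cong\Hom(B,A)\otimes\Q$ for an isogeny factor $B$ of a power of $A$, the claim follows.

Suppose next that $A$ is a non-isotrivial elliptic curve. Then $\End(A)=\Z$, so $R\otimes\Q\cong V^2$. Moreover $M\otimes\Q\cong V^{h_\ell}$ with
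\[
h_\ell=2+\sum_{v\in S}\dim X_v+\#J+\dim H^1(U,V).
\]
Trihan and Yasuda \cite{TY} proved that the corank of the $\ell^\infty$-Selmer group has the parity of the analytic rank. So the parity of $h_\ell$ does not depend on $\ell$. We can therefore choose large $s=s_\ell$ such that $h=2s_\ell-h_\ell$ is positive and independent of $\ell$, and take $B$ isogenous to $A^h$.

\textbf{Step 4:} construction of $Y$.\\
Write $\Omega=T_\ell B$. The sequence \eqref{eq:presentation} splits after tensoring with $\Q$. So there are a power $\nu$ of $n$ and $R$-linear maps $\rho:R^s\to\Omega$ that restrict to multiplication by $\nu$ on $\Omega$. Let $\theta:M\to\Omega/\nu\Omega$ be induced by $\rho$. Then
\begin{equation}\label{eq:fibreproduct}
(\rho,\mathrm{pr}):R^s\xrightarrow{\sim}\{(\omega,m)\in\Omega\times M:\omega\equiv\theta(m)\bmod\nu\Omega\}.
\end{equation}
In the notation of \eqref{eq:semidirect}, view $c$ as a cocycle of $\Pi$ and put
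\[
\Pi'=\{\gamma\in\Pi:\kappa(\gamma)\equiv\theta(c(\gamma))\bmod\nu\Omega\ \text{ for all }\ell\}.
\]
This is the zero set of a cocycle with values in a finite module, so it is an open subgroup. It surjects onto $\pi$ because $\Pi_B\to\prod_\ell T_\ell B$ is surjective. Let $Y\to Y_0\times_UB$ be the corresponding finite \'etale cover. Then $Y\to U$ is smooth and projective with geometrically connected fibres, and (d) follows from two applications of Lemma \ref{lem:leray}.

By \eqref{eq:fibreproduct}, the pair $(\kappa,c)$ defines a cocycle $\tilde c:\Pi'\to R^s$ lifting $c$. It identifies the pro-$\ell$ part of $\Pi'\cap\Pi_B$ with $\Omega$. Lift $m_v$ to $\tilde m_v\in R^s$, and choose $b_v\in\Pi_B$ with $\kappa(b_v)=-\rho(\tilde m_v)$ for all $\ell$. For $\sigma\in G_v$ we have
\[
\kappa(b_v\sigma b_v^{-1})=\kappa(b_v)-\sigma\kappa(b_v)=\rho(\sigma\tilde m_v-\tilde m_v),\qquad c(b_v\sigma b_v^{-1})=\sigma m_v-m_v.
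\]
Hence $b_v\sigma b_v^{-1}\in\Pi'$ and
\begin{equation}\label{eq:localcoboundary}
\tilde c(b_v\sigma b_v^{-1})=\sigma\tilde m_v-\tilde m_v.
\end{equation}
The resulting homomorphism $G_v\to\Pi'$ corresponds to a point $y_v\in Y(K_{v,\infty})$ above $(z_v,0)$. Choose $i$ such that every $y_v$ is defined over $K_{v,i-1}$. Characters of order $\ell$ of this field are tame, so they become unramified over $K_{v,i}$. This gives (a), and (b) holds by Step 1.

\textbf{Step 5:} proof of (c).\\
Let $\chi:\Pi'\to\Fl$ be a character that vanishes at all $y_v$. We show that $\chi=\lambda\circ\tilde c$ for an $R$-linear map $\lambda:R^s\to\Fl$. On $\Pi'\cap\Pi_B$ we have $\chi=\mu\circ\tilde c$ for a homomorphism $\mu:\Omega\to\Fl$. As $\chi$ is invariant under conjugation, $\mu$ is $R$-linear. Form the pushout
\[
0\to\Fl\to M'\to M\to 0,\qquad M'=(R^s\oplus\Fl)/\{(\omega,-\mu(\omega)):\omega\in\Omega\}.
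\]
The cocycle $c'=(\tilde c,-\chi):\Pi'\to M'$ vanishes on $\Pi'\cap\Pi_B$, so it is a cocycle of $\pi$. By \eqref{eq:localcoboundary}, together with the images of the $\tilde m_v$ it forms an element of $\mathcal Z(M')$ lifting the universal tuple. This element is a section $M\to M'$ whose image contains the values of $c'$. The associated retraction $M'\to\Fl$ therefore kills $c'$, and its composition with $R^s\to M'$ is the required $\lambda$.

Now let $x\in H^1(Y,A[\ell])$ vanish at all $y_v$. Applying the above to its coordinates, we get $x=\lambda\circ\tilde c$ for an $R$-linear map $\lambda:R^s\to T/\ell T$. Since $R^s$ is free, $\lambda$ lifts to $\tilde\lambda:R^s\to T$, and $\tilde\lambda\circ\tilde c$ lifts $x$.
\end{proof}

\section{Closed points with small class group}\label{sec:bertini}
In this section we prove Theorem \ref{thm:bertini}. We cut $Y$ down to a surface, and take $L$ to be the function field of a curve in a linear system on that surface. As in the work of Friedman and Washington \cite{FW} and Achter \cite{Achter}, the class group is read off from a Frobenius element in the monodromy group. We do not determine this group. It is enough to know which classes are fixed by all its transvections. Condition (i) forces our curves to be highly tangent to the fibres above $S$, possibly wildly so, and for this reason we use the Radon transform in place of a Lefschetz pencil.

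For the induction we prove the theorem for a larger class of $Y$. We only ask that $Y$ is connected and smooth over $k$, projective over $U$, and that $Y_K$ is smooth and geometrically connected of positive dimension.

Let $k_m/k$ be the extension of degree $m$. Call $m$ \emph{admissible} if it is prime to $n$, to the degrees of the places in $S$, and to the order of Frobenius on each $H^1(Y_{\kbar},\Fl)$. For such $m$, the Hochschild-Serre sequence shows that
\begin{equation}\label{eq:admissible}
H^1(Y,\Fl)\xrightarrow{\sim}H^1(Y_{k_m},\Fl),
\end{equation}
and the places in $S$ are inert in $Kk_m$. So we may replace $k$ by $k_m$ at any time.

Local rings of rigid analytic spaces are Henselian. Hence $y_v$ has a rigid polydisc neighbourhood over which the finitely many torsors $\chi\in H^1(Y,\Fl)$ are all constant. If $y'$ is a point of this polydisc over any finite extension of $F_v$, then $\chi(y')=\chi(y_v)$ over that extension. We say that such a $y'$ is \emph{close to} $y_v$.

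Fix a line bundle $\mathcal L_0$ on $Y$ that is very ample over $U$, and let $\mathcal L=\mathcal L_0^{\otimes c}$ for an integer $c\geq 5$.

\begin{lemma}\label{lem:systems}
For each $v\in S$, let $\Lambda_v\subset H^0(Y_{K_v},\mathcal L)$ be an $\mathcal O_v$-lattice and let $g_v\in H^0(Y_{K_v},\mathcal L)\setminus\Lambda_v$. Then there are an effective divisor $Z$ on $U$, a section $g_0\in H^0(Y,\mathcal L(Z))$, and finite-dimensional $k$-subspaces $W_1\subset W_0\subset H^0(Y,\mathcal L(Z))$ with the following properties.
\begin{enumerate}[(i)]
\item For $v\in S$ we have $g_0\in g_v+\Lambda_v$, $\mathcal O_vW_0=\Lambda_v$ and $W_1\subset\pi_v\Lambda_v$.
\item The system $W_1$ has no base points and defines an immersion of $Y$. After any extension of $k$, it surjects onto the sections of $\mathcal L(Z)$ on every subscheme of $Y$ of length at most $6$.
\end{enumerate}
\end{lemma}
\begin{proof}
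Let $\mathcal E$ be the vector bundle on $C$ that extends the direct image of $\mathcal L$ on $U$ by the lattices $\Lambda_v$. Put $Z=cZ'$ with $Z'$ effective on $U$, and put $W_0=H^0(C,\mathcal E(Z))$ and $W_1=H^0(C,\mathcal E(Z-S))$. If $\deg Z'$ is large, then $\mathcal E(Z)$ is globally generated and has no $H^1$. This gives (i).

Let $W'\subset H^0(Y,\mathcal L_0)$ be a finite-dimensional subspace that embeds $Y$ in a projective space over $U$. Fix a large integer $a$, and take $\deg Z'$ so large that $Z'-aS$ is very ample. Then $W''=H^0(C,\mathcal O(Z'-aS))\cdot W'$ has no base points and defines an immersion of $Y$. All forms of degree $c$ in $W''$ lie in $W_1$. Since $c\geq 5$, this gives (ii).
\end{proof}

Given such data, let $\iota:Y\to\PP$ be the immersion defined by $kg_0\oplus W_0$. The affine space
\[
\Aff=g_0+W_0
\]
is an open subset of the dual projective space $\PP^\vee$. For $g\in\Aff$, let $D_g\subset Y$ be the zero scheme of $g$. For all $g$ in a dense open subset $\Aff^\circ\subset\Aff$ the following hold.
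\begin{enumerate}[(B1)]
\item The scheme $D_g$ is smooth and geometrically connected. The generic fibre of $D_g\to U$ is smooth, and it is geometrically connected if $\dim Y\geq 3$.
\item For geometric points $g$, the map $H^1(Y_{\kbar},\Fl)\to H^1(D_g,\Fl)$ is injective, and it is bijective if $\dim Y\geq 3$.
\end{enumerate}
Here (B1) is Bertini's theorem for $Y$ and for $Y_K$; note that a non-zero polynomial with coefficients in $K$ is non-zero on a dense open subset of $\Aff(\kbar)$. Statement (B2) is a case of Deligne's weak Lefschetz theorem \cite[Cor. A.5]{Katz}: for $Y$ smooth and quasi-finite over a projective space, restriction to a general hyperplane section is bijective on $H^j$ for $j<\dim Y-1$, and injective for $j=\dim Y-1$.

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem \ref{thm:bertini} when $\dim Y=2$.
\end{lemma}
\begin{proof}
Let $\dim Y\geq 3$. For $c$ large we can choose $g_v$ vanishing at $y_v$ with non-zero differential there. Take the $\Lambda_v$ small. By Hensel's lemma, for all admissible $m$, every $g\in\Aff(k_m)$ has a zero $y_v'\in Y(F_vk_m)$ close to $y_v$. For $m$ large we can take $g\in\Aff^\circ(k_m)$. By \eqref{eq:admissible} and (B2), the map $H^1(Y,\Fl)\to H^1(D_g,\Fl)$ is bijective. So the theorem for $(D_g,(y'_v))$ over $k_m$ implies the theorem for $(Y,(y_v))$.
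\end{proof}

From now on $\dim Y=2$, so that $X=Y_K$ is a curve. Let $H$ be the divisor of a non-zero section of $\mathcal L_0$ on $X$. After moving $y_v$ slightly, we may assume that $y_v\notin H$ and $K_v(y_v)=F_v$. Let $e_v=[F_v:K_v]$ and let $\varpi_v$ be a uniformiser of $F_v$. Choose a closed rigid disc $\Delta_v\subset X_{F_v}$ centred at $y_v$, with a coordinate $t$ identifying it with the unit disc. We take it so small that it avoids $H$, that its points are close to $y_v$, and that its $e_v$ conjugates over $K_v$ are disjoint. The last condition says that $\Delta_v\to X_{K_v}$ is an open immersion of rigid spaces.

Call a series in $\mathcal O_{F_v}\langle t\rangle$ \emph{Eisenstein of degree $d$} if it is congruent to $t^d$ modulo $\varpi_v$ and its constant term has valuation $1$. The next proof uses the compactness of the Jacobian in the manner of Rumely \cite{Rumely} and Moret-Bailly \cite{MB89}.

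\begin{lemma}\label{lem:eisenstein}
If $c$ is sufficiently divisible, there is a function $g_v\in H^0(X_{K_v},\mathcal O(cH))$ whose expansion on $\Delta_v$ is a constant $\alpha_v\in F_v^*$ times an Eisenstein series of degree $d_v=c\deg(H)/e_v$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the genus of $X$, and let $\Delta'\subset\Delta_v(F_v)$ be the set where $\varpi_v$ divides $t$. The map $X^\gamma\to\mathrm{Jac}(X)$ based at $y_v$ is generically \'etale. So the image of $(\Delta')^\gamma$ contains a coset of an open subgroup $G$ of the profinite group $\mathrm{Jac}(X)(F_v)$. If $r$ is the index of $G$, then every element of $G$ is a sum of $r\gamma$ classes $[P]-[y_v]$ with $P\in\Delta'$.

Let $c$ be divisible by $re_v$, with $d_v\geq\max(2,r\gamma)$. Then the class of $(c/e_v)H-d_v[y_v]$ lies in $G$. Hence there is $u\in F_v(X)$ with divisor $P_1+\dots+P_{d_v}-(c/e_v)H$, where all $P_j\in\Delta'$. Every unit of $F_v\langle t\rangle$ is a constant times a series congruent to $1$ modulo $\varpi_v$. So after scaling we have $u\equiv t^{d_v}\bmod\varpi_v$ and $u(0)\equiv 0\bmod\varpi_v^2$. Then $u-\varpi_v$ is Eisenstein of degree $d_v$, and all its $d_v$ zeros on $X$ lie in $\Delta_v$. Its other conjugates are therefore units on $\Delta_v$. We take $g_v=N_{F_v/K_v}(u-\varpi_v)$.
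\end{proof}

Fix one $c$ that works for all $v\in S$. Choose $\Lambda_v$ so small that its elements lie in $\alpha_v\varpi_v^2\mathcal O_{F_v}\langle t\rangle$, and apply Lemma \ref{lem:systems}. Let $\mathcal D\subset Y\times\Aff$ be the union of the $D_g$, and let $f:\mathcal D\to\Aff$ be the projection. As $\mathcal D\to Y$ is a bundle of affine spaces, $\mathcal D$ is smooth. We write $k_v$ for the residue field at $v$.

\begin{lemma}\label{lem:family}
The map $\mathcal D\to U\times\Aff$ extends to a proper map $\overline{\mathcal D}\to C\times\Aff$ with the following properties. The family $\overline{\mathcal D}\to\Aff$ is flat, and it is smooth along $\overline{\mathcal D}\setminus\mathcal D$. The reduced preimage of $v\times\Aff$ maps isomorphically to $v\times\Aff$, for $v\in S$. In every fibre $\overline D_g$, the punctured formal neighbourhood of a point above $v$ maps to $X$ through $\Delta_v$.
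\end{lemma}
\begin{proof}
Let $\Theta=k_v[\Aff]$. The completion of $C\times\Aff$ along $v\times\Aff$ has coordinate ring $\Theta[[\pi_v]]$. On $\Delta_v$, the universal section divided by $\alpha_v$ has the form $t^{d_v}+\varpi_vh(t)$, where $h\in\Theta[[\varpi_v]]\langle t\rangle$ and $h(0)$ is a unit. By Weierstrass preparation, the ring
\[
O=\Theta[[\varpi_v]]\langle t\rangle/(t^{d_v}+\varpi_vh(t))
\]
is free of rank $e_vd_v$ over $\Theta[[\pi_v]]$. In $O$ the element $\varpi_v$ is a unit times $t^{d_v}$, and $O/tO=\Theta$. Hence $O\cong\Theta[[t]]$.

The base change $\mathcal D'$ of $\mathcal D$ to $\Theta[[\pi_v]][1/\pi_v]$ is cut out on $X$ by a section that is non-zero on every fibre. So $\mathcal D'$ is finite and flat of degree $\deg(\mathcal L|_X)=e_vd_v$. It is regular, because $\mathcal D$ is smooth and $C\times\Aff$ is excellent. Consider the natural finite map $\mathrm{Spec}\,O[1/\pi_v]\to\mathcal D'$. Over the field $\mathrm{Frac}(\Theta)((\pi_v))$ it is an open immersion, since $\Delta_v\to X_{K_v}$ is one, and so it is an isomorphism there by comparing degrees. As $\mathcal D'$ is normal, the map is an isomorphism.

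In particular, $S\times\Aff$ has a Zariski neighbourhood $N$ such that $\mathcal D$ is finite over $N\cap(U\times\Aff)$. Define $\overline{\mathcal D}$ by gluing $\mathcal D$ to the normalisation of $N$ in $\mathcal D$. Normalisation commutes with completion, so the completion of $\overline{\mathcal D}$ above $v\times\Aff$ is given by $O=\Theta[[t]]$. Finally, $f$ is flat because $\mathcal D$ is a relative Cartier divisor.
\end{proof}

\begin{lemma}\label{lem:nodes}
Let $\Aff_1\subset\Aff$ be a translate of $W_1$ over an algebraically closed field. Outside a closed subset of codimension at least $2$ in $\Aff_1$, the curve $\overline D_g$ is integral, and is either smooth or has one node and no other singularity. The second case occurs.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:family}, the curve $\overline D_g$ has a single point above each geometric point of $S$, and is smooth there. So exactly one of its components dominates $C$, and any other is a component of a fibre of $Y\to U$. We count conditions on $g$ using Lemma \ref{lem:systems}(ii).

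Containing a given component of a fibre imposes at least $3$ conditions, and these components vary in dimension $1$. Having a singularity other than a node at a given point imposes $4$ conditions. Being singular at two given points imposes $6$. So each of these three events happens in codimension at least $2$. Being singular at one given point imposes exactly $3$ conditions. Hence the pairs $(z,g)$ with $D_g$ singular at $z$ form a variety of dimension $\dim\Aff_1-1$. For a general such pair, $z$ is a node and is the only singular point. The corresponding $g$ thus fill out a subset of codimension $1$.
\end{proof}

Let $\eta$ be a geometric generic point of $\Aff_{\kbar}$, and let $\Gamma$ be the absolute Galois group of $\kbar(\Aff)$. It acts on $\mathcal H_\ell=H^1(\overline D_\eta,\Fl)$, preserving the non-degenerate alternating cup product $\langle-,-\rangle$. Call $\tau\in\Gamma$ an \emph{$\ell$-transvection} if it acts trivially on $\mathcal H_{\ell'}$ for all $\ell'\neq\ell$, and acts on $\mathcal H_\ell$ by
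\begin{equation}\label{eq:transvection}
x\mapsto x+a\langle x,\epsilon\rangle\epsilon\qquad\text{for some }a\in\Fl,\ \epsilon\in\mathcal H_\ell.
\end{equation}

\begin{proposition}\label{prop:monodromy}
If $x\in\mathcal H_\ell$ is fixed by all $\ell$-transvections, then its restriction to $D_\eta$ comes from $H^1(Y_{\kbar},\Fl)$.
\end{proposition}
\begin{proof}
We work over $\kbar$. Let $\mathcal H'\subset\mathcal H_\ell$ be the $\Gamma$-submodule of all such $x$. Let $\Aff_1$ be the geometric generic fibre of $\Aff\to\Aff/W_1$ through $\eta$, and let $\Gamma_1\subset\Gamma$ be the absolute Galois group of its function field.

\textbf{Step 1:} $\Gamma_1$ acts on $\mathcal H'$ through $\pi_1(\Aff_1)$.\\
Let $\sigma$ be an inertia element at a point of codimension $1$ of $\Aff_1$. By Lemma \ref{lem:nodes} and the Picard-Lefschetz formula \cite[Exp. XV]{SGA7}, it acts on each $\mathcal H_{\ell'}$ by a map of the form \eqref{eq:transvection}, whose order divides $\ell'$. So a suitable power of $\sigma$ is an $\ell$-transvection with the same action on $\mathcal H_\ell$ as $\sigma$. Thus $\sigma$ fixes $\mathcal H'$, and the claim follows by purity.

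\textbf{Step 2:} $\Gamma_1$ acts trivially on $\mathcal H'$.\\
For a constructible complex $\mathcal F$ of $\Fl$-sheaves on $\PP$, let $\mathrm{Rad}(\mathcal F)$ be its Radon transform. Up to a shift, this is obtained by pulling back to the incidence variety and pushing forward to $\PP^\vee$. We use the following theorem of Brylinski \cite{Brylinski}, which is stated for finite coefficients in \cite[\S 1.6.1]{Beilinson}. If $\mathcal F$ is a simple perverse sheaf that is not locally constant, then exactly one Jordan-H\"older constituent of the perverse cohomology of $\mathrm{Rad}(\mathcal F)$ is not locally constant.

Let $Y^c$ be the closure of $Y$ in $\PP$, and let $\PP_1\subset\PP$ be the linear subspace where $W_1$ vanishes. Then $Y^c\setminus Y\subset\PP_1$. Indeed, as $Y\to U$ is proper, a point of $Y^c\setminus Y$ is the limit of an arc in $Y$ whose image in $C$ tends to some $v\in S$. By Lemma \ref{lem:systems}(i), each element of $W_1$ is a linear combination of elements of $W_0$ with coefficients vanishing at $v$. So it vanishes at the limit.

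Let $\mathrm{IC}$ be the intersection complex of $Y^c$. There is a distinguished triangle
\[
\iota_!\Fl[2]\to\mathrm{IC}\to\mathcal G\to
\]
with $\mathcal G$ supported on $\PP_1$. Over $\Aff$, the transform of the first term is a shift of $Rf_!\Fl$. The transform of $\mathcal G$ is pulled back from $\Aff/W_1$, because the intersection of the hyperplane $g$ with $\PP_1$ only depends on $g$ modulo $W_1$. Let $\mathcal P$ be the constituent of $\mathrm{Rad}(\mathrm{IC})$ that is not locally constant. We conclude that $Rf_!\Fl$ is built, by distinguished triangles, from a shift of $\mathcal P$ and from complexes whose cohomology sheaves are constant on $\Aff_1$. Now $\mathcal H_\ell$ is a quotient of $H^1_c(D_\eta,\Fl)$. So each composition factor of the $\Gamma$-module $\mathcal H'$ either has trivial $\Gamma_1$-action, or is the generic stalk of $\mathcal P$.

Suppose that the second case occurs. By Step 1, the generic stalk of $\mathcal P$ then extends to a locally constant sheaf on $\Aff_1$, and hence on the preimage of a dense open subset of $\Aff/W_1$. There it agrees with $\mathcal P$ up to a shift, since $\mathcal P$ is simple. So $Rf_!\Fl$ has locally constant cohomology on $\Aff_1$, and the compactly supported Euler characteristic of $D_g$ is constant on $\Aff_1$. But all $\overline D_g$ have the same arithmetic genus and the same number of points above $S$. A fibre with one node therefore has Euler characteristic one more than a smooth fibre. This contradicts Lemma \ref{lem:nodes}.

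Hence $\pi_1(\Aff_1)$ acts on $\mathcal H'$ through an $\ell$-group. As $H^1(\Aff_1,\Fl)=0$, the action is trivial.

\textbf{Step 3:} descent to $Y$.\\
Restrict the family to $\Aff_1$, and let $s$ be a section given by a geometric point of $S$. Let $x\in\mathcal H'$. By Step 2 and the Leray sequence, $x$ extends to a class $\xi$ on the union of the smooth fibres, with $s^*\xi=0$. Let $\Sigma\subset\Aff_1$ be a prime divisor over which the fibres are singular. The general fibre over $\Sigma$ is integral and is smooth at $s$. So the preimage of $\Sigma$ is irreducible and is generically met transversally by $s$. The residue of $\xi$ along it thus equals the residue of $s^*\xi$ along $\Sigma$, which is zero. By purity, $\xi$ extends over the smooth variety $\mathcal D\times_{\Aff}\Aff_1$. As $W_1$ has no base points, this variety is a bundle of affine spaces over the base change of $Y$ to an algebraically closed field. So $\xi$ comes from $H^1(Y_{\kbar},\Fl)$.
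\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bertini}]
By Lemma \ref{lem:reduction} we are in the situation above. Let $G$ be the image of $\pi_1(\Aff^\circ)$ in $\prod_\ell\mathrm{GL}(\mathcal H_\ell)$. It preserves the cup products because $\mu_n\subset k$. Among the images of the elements of $\pi_1(\Aff^\circ)$ that induce Frobenius on $\kbar$, choose $\varphi$ such that $\sum_\ell\dim\mathcal H_\ell^\varphi$ is minimal.

We claim that every $\ell$-transvection $\tau$ fixes $\mathcal H_\ell^\varphi$ pointwise. Suppose not, and write $\tau$ as in \eqref{eq:transvection}. Then $a\neq 0$ and $\epsilon$ is not orthogonal to $\mathcal H_\ell^\varphi$. Since $(\varphi-1)\mathcal H_\ell$ is orthogonal to $\mathcal H_\ell^\varphi$, it does not contain $\epsilon$. If $\tau\varphi x=x$, then $(\varphi-1)x$ is a multiple of $\epsilon$, and so $\varphi x=x$ and $\langle x,\epsilon\rangle=0$. Thus
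\[
\mathcal H_\ell^{\tau\varphi}=\mathcal H_\ell^{\varphi}\cap\epsilon^\perp\subsetneq\mathcal H_\ell^\varphi,
\]
while nothing changes at the other primes. This contradicts the choice of $\varphi$.

By Chebotar\"ev's theorem for varieties over finite fields, for all large $m\equiv 1\bmod\#G$ there is a point $g\in\Aff^\circ(k_m)$ whose Frobenius in $G$ is conjugate to $\varphi$. Take $m$ admissible as well. Let $L$ be the function field of $D_g$ and let $y\in Y(L)$ be the generic point of $D_g$. Then $L/K$ is separable by (B1), and its degree is at least $m$. By Lemma \ref{lem:family} there is one place $w$ above each $v\in S$, it has residue degree $m$, and $y\in\Delta_v(L_w)$. This proves (i).

An everywhere unramified class $\psi\in H^1(L,\Fl)$ is a class on $\overline D_g$, and its restriction to $\overline D_{g,\kbar}$ is fixed by Frobenius. By the claim, Proposition \ref{prop:monodromy} and specialisation from $\eta$ to $g$, its restriction to $D_{g,\kbar}$ comes from some $\overline\chi\in H^1(Y_{\kbar},\Fl)$. By the injectivity in (B2), $\overline\chi$ is fixed by the Frobenius of $k_m$, so it lifts to $\chi\in H^1(Y_{k_m},\Fl)$. The difference $\psi-\chi(y)$ comes from $H^1(k_m,\Fl)$, and we can absorb it into $\chi$. Now (ii) follows from \eqref{eq:admissible}.
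\end{proof}

We can now put the two constructions together.

\begin{proposition}\label{prop:lifting}
Let $Y$ and $y_v$ be as in Proposition \ref{prop:variety}, and let $L$ and $y$ be given by Theorem \ref{thm:bertini} with $F_v=K_{v,i}$. Then every element of $S^\ell(A/L)$ is the reduction of $\xi(y)$ for some $\xi\in H^1(Y,T)$.
\end{proposition}
\begin{proof}
Let $v\in S$ and let $w$ be the place above it. The classes $\delta Q_{v,a}(y)$ are everywhere unramified, and they vanish at the places above $S\setminus\{v\}$. As the residue degree of $w$ is prime to $\ell$, their values on Frobenius at $w$ run through $A[\ell]^0_v$. This group is non-zero. So some coordinate $\psi_v\in H^1(L,\Fl)$ of one of these classes is non-trivial at $w$.

Let $x\in S^\ell(A/L)$ and let $\psi$ be a coordinate of $x$. It is unramified outside $S$. The class $\psi\cup\psi_v\in H^2(L,\Fl)\cong\mathrm{Br}(L)[\ell]$ is locally trivial at all places other than $w$, hence also at $w$ by reciprocity. Since $\psi_v$ is unramified and non-trivial at $w$, this forces $\psi$ to be unramified at $w$. Thus $x$ is everywhere unramified.

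By Lemma \ref{lem:local}(i), the value of $x$ on Frobenius at $w$ lies in $A[\ell]^0_v$. The Kummer classes $\delta Q_{v,a}$ lift to $H^1(Y,T)$. After subtracting their values at $y$, we may therefore assume that $x$ vanishes at all places above $S$. By Theorem \ref{thm:bertini}(ii) we have $x=x'(y)$ with $x'\in H^1(Y,A[\ell])$. The class $x'(y_v)$ is unramified by Proposition \ref{prop:variety}(a). It dies in $L_w$, whose residue degree over $F_v$ is prime to $\ell$, so it is zero. Hence $x'$ lifts to $H^1(Y,T)$ by Proposition \ref{prop:variety}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $A\neq 0$. Suppose that (i) holds, choose $S$ non-empty and containing the places of bad reduction, and take $L$ as in Proposition \ref{prop:lifting}. Let $x\in S^\ell(A/L)$ be the reduction of $\xi(y)$. By Proposition \ref{prop:variety}(d), we have $\ell^j\xi(y)\in\delta(A(L)\otimes\Z_\ell)$ for some $j$. The last term of \eqref{eq:kummer} is torsion-free, so $\xi(y)\in\delta(A(L)\otimes\Z_\ell)$ and $x\in\delta(A(L))$. Hence $\Sh(A/L)[\ell]=0$ for all $\ell\mid n$, which gives (iii).

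Clearly (iii) implies (ii). Suppose that (ii) holds. The kernel of $\Sh(A/K)\to\Sh(A/L)$ is killed by $[L:K]$, so $\Sh(A/K)[\ell^\infty]$ has finite exponent and is therefore finite. Kato and Trihan \cite{KT} proved that finiteness of one primary part implies finiteness of $\Sh(A/K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
By Corollary \ref{cor:main} we may assume that $E$ is not isotrivial. Enlarge $n$ and $K$ such that $n\geq 3$, $\mu_n\subset K$ and $E[n]\subset E(K)$, and take $L$ as in Proposition \ref{prop:lifting}. Over local fields $\delta$ in \eqref{eq:kummer} is surjective, so the reduction of any class $\xi(y)$ modulo any $\ell^j$ is a Selmer class. Hence every element of $\Sh(E/L)[\ell]$ is divisible in $\Sh(E/L)$ by all powers of $\ell$. As $\Sh(E/L)[\ell^\infty]$ is the direct sum of a divisible group and a finite group, the finite group must be trivial.
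\end{proof}

\section{Concluding remarks}\label{sec:remarks}
Theorem \ref{thm:main} applies unconditionally to many non-isotrivial curves. For example, let $q\equiv 1\bmod 3$, let $d$ be prime to $q$, and consider
\[
E:x^3+y^3+1=t^dxy
\]
over $\mathbb F_q(t)$. Its $3$-torsion is rational. The associated surface is dominated by a Fermat surface, so $\Sh$ is finite, see \cite{Ulmer}. Thus $\Sh(E/L)[3]=0$ for infinitely many $L$.

Class groups do leave a trace on the solutions of \eqref{eq:problem}. If $A[\ell]$ is rational, then $S^\ell(A/L)$ contains $\Hom(\mathrm{Cl}_S(L),A[\ell])$. So $\Sh(A/L)[\ell]=0$ forces
\[
\mathrm{rank}\,A(L)\geq 2\dim(A)\,\bigl(\dim_{\Fl}\mathrm{Cl}_S(L)[\ell]-1\bigr).
\]
The Mordell-Weil group absorbs the class group, which is why an infinite class field tower is no obstruction.

Our method leaves several cases open. We need $\Sh$ to be finite over $K(\mu_n,A[n])$, and we do not know whether finiteness over $K$ suffices. The proof enlarges the constant field, and it says nothing about the $p$-primary part. It also gives no answer over number fields, where we have no substitute for the monodromy argument of section \ref{sec:bertini}, and where the places above $\ell$ can make Selmer groups grow with the degree of $L$.

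\end{document}
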